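# Uniform spread of almost simple classical groups by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harper proved that an almost simple classical group $G$ with $G/\mathrm{soc}(G)$ cyclic has uniform spread at least two unless $G\cong S_6$, and that the uniform spread tends to infinity with the field size. We give a much shorter proof, which needs neither Shintani descent nor computer calculation in small groups. Averaging over a coset of the socle produces a suitable conjugacy class for almost all fields that are not prime, and it gives the asymptotic theorem at once. Three explicit constructions and a short list of small groups complete the argument.

## 1. Introduction

In 1962 Steinberg [St] asked whether each nontrivial element of a finite simple group lies in a generating pair. Guralnick and Kantor [GK] showed that it does. Breuer, Guralnick and Kantor [BGK] then conjectured that the same holds in every finite group whose proper quotients are cyclic, and this is now a theorem [BGH]. The longest step in its proof is Harper's monograph [H21] on classical groups, which concerns the following invariant.

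**Definition.** The *uniform spread* $u(G)$ is the largest $k$ for which some conjugacy class $C$ has this property: for all nontrivial $x_1,\dots,x_k\in G$ there is $z\in C$ with $\langle x_i,z\rangle=G$ for every $i$.

We give new proofs of the main theorems of [H21].

**Theorem 1.** *If $G$ is an almost simple classical group and $G/\mathrm{soc}(G)$ is cyclic, then $u(G)\ge2$ unless $G\cong S_6$.*

**Theorem 2.** *Let $(G_i)$ be a sequence of such groups, with $G_i$ defined over $\mathbb F_{q_i}$. If $q_i\to\infty$, then $u(G_i)\to\infty$.*

Before [H21], Theorem 1 was known for simple groups [BGK], for symplectic and odd-dimensional orthogonal groups [H17], and for linear groups [BG], apart from one family whose omission is pointed out in [H21]. We quote these three papers, as [H21] does. Since $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$, what remains is the following.

**Theorem 3.** *Let $G=\langle T,\theta\rangle$ with $\theta\in\mathrm{Aut}(T)\setminus T$, and write $q=p^f$. Then $u(G)\ge2$ in each of these cases:*

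1. *$T=\mathrm{PSU}_n(q)$ with $n\ge3$ and $(n,q)\ne(3,2),(4,2)$;*
2. *$T=\mathrm{P}\Omega^\pm_n(q)$ with $n\ge8$ even;*
3. *$T=\mathrm{PSL}_n(q)$ with $n\ge4$ even and $q$ odd, and $\theta\in\mathrm{PGL}_n(q)\gamma\varphi^i$, where $\gamma$ and $\varphi$ are the standard graph and field automorphisms and $f/i\ge3$ is odd.*

**Remark.** No result of [H21], or of a paper depending on it, is used. Our inputs are published bounds on fixed point ratios, the known descriptions of maximal subgroups, and the classification of groups generated by transvections. The only numerical work is the evaluation of explicit formulas. Theorem 2 is proved directly for all classical groups.

We now describe the method. Like the earlier papers, we follow [GK] and look for $s\in T\theta$ whose maximal overgroups have small fixed point ratios. In [BG, H17, H21], and in the more uniform treatment [H21b], such an element is built by Shintani descent. Usually there is no need to build it. A random element of $T\theta$ lies on average in one member of each class of maximal subgroups. Fulman, Garzoni and Guralnick [FGG] use this to study the probability that a fixed $x$ and a random element of $T\theta$ generate. If one maximises over $x$ *before* averaging, one obtains a single class that works for every $x$.

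Over prime fields we name $s$ explicitly. Elements built from Singer cycles go back to [GK, BGK]. From [H21] we take the choice of an element with a reflection or transvection as a power, and the idea of treating pairs of reflections geometrically. Here that idea becomes a greedy choice of vectors, which works for all pairs of elements and down to very small dimensions.

Sections 2 and 3 contain the tools. Section 4 is the averaging argument, Section 5 gives the explicit elements, and Section 6 treats the small groups and completes the proof.

## 2. Preliminaries

### 2.1 Notation

Throughout, $T$ is a simple classical group over $\mathbb F_q$ with $q=p^f$, and $G=\langle T,\theta\rangle$. We may replace $\theta$ by any generator of $G$ modulo $T$, and $G$ by an $\mathrm{Aut}(T)$-conjugate. Maximal subgroups are assumed not to contain $T$. We write $\omega(f)$ for the number of primes dividing $f$. Decimal bounds are rounded up.

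For unitary and even-dimensional orthogonal groups, $V=F^n$ is the natural module and $Q=|F|$, so $Q$ is $q^2$ or $q$. The *norm* $\kappa(v)\in\mathbb F_q$ is $(v,v)$ or the value of the quadratic form. We write $\Omega$ for $\mathrm{SU}(V)$ or $\Omega(V)$, and $m=n/2$ in the orthogonal case. Put
$$\eta_j=qQ^{\,j-n/2},\qquad \eta=\eta_0 .$$
A *point* is a 1-space. Unless $G$ contains a triality automorphism, we lift its elements to semisimilarities of $V$. Orthogonal transvections in characteristic 2 count as reflections. We sometimes view $\mathrm{PSU}_4(q)$ as $\mathrm{P}\Omega_6^-(q)$.

A *subspace subgroup* is a member of Aschbacher's collection $\mathcal C_1$, or a subgroup of type $\mathrm O_n^\pm(q)$ in $\mathrm{Sp}_n(q)$ with $q$ even. If $G$ contains a triality, the term means a parabolic subgroup. Lists of maximal subgroups are taken from [KL], from [BHR] for $n\le12$, from [Kl] for $\mathrm P\Omega_8^+(q)$, and from [At].

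### 2.2 Probabilistic method

Let $\mathcal M(s)$ be the set of maximal subgroups containing $s$, and let $P(x,s)$ be the proportion of conjugates $z$ of $s$ with $\langle x,z\rangle\neq G$. If $P(x,s)<1/k$ for all $x$ of prime order, then $u(G)\ge k$. For a maximal subgroup $H$ define
$$\rho(H)=\max_{x\ne1}\mathrm{fpr}(x,G/H)=\max_{x\neq 1}\frac{|x^G\cap H|}{|x^G|}.$$
The maximum is attained at an element of prime order. Let $\Sigma(G)$ be the sum of $\rho(H)$ over representatives $H$ of the classes of maximal subgroups.

**Lemma 2.1.** *Let $s\in T\theta$.*

1. *$P(x,s)\le\sum_{H\in\mathcal M(s)}\rho(H)$ for all $x\ne1$.*
2. *A maximal subgroup $H$ has at most $|C_T(s)|$ conjugates containing $s$.*
3. *If $\Sigma(G)<1/k$, then $u(G)\ge k$.*

*Proof.* If $\langle x,s^g\rangle\ne G$, then $x\in H^g$ for some $H\in\mathcal M(s)$. This gives (1).

The number of conjugates of $H$ containing $s$ is $\mathrm{fix}(s,G/H)=|s^G\cap H||C_G(s)|/|H|$. Since $|s^G\cap H|\le|H\cap T|$, we get (2), which is the bound used in [BG, Proposition 2.16].

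Each point of $G/H$ is fixed by exactly $|H\cap T|$ elements of $T\theta$. So $\mathrm{fix}(s,G/H)$ has mean 1 on $T\theta$, and the right side of (1) has mean $\Sigma(G)$. That side does not depend on $x$. Hence some $s$ has $P(x,s)\le\Sigma(G)$ for all $x\neq1$. ∎

### 2.3 Irreducible subgroups

Let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ coprime to $q^i-1$ for all $i<e$. It is congruent to 1 modulo $e$. Let $e\ge3$. By [GM, Lemma 2.1], $\Phi_e^*(q)>e+1$ unless
$$q^e\in\{2^4,2^6,2^{10},2^{12},2^{18},3^4,3^6,5^6\}\quad\text{with } q \text{ prime},$$
and $\Phi_e^*(q)\neq2e+1$ when $q$ is odd.

**Theorem 2.2** ([GM, Theorem 2.2]). *Let $H\le\mathrm{GL}_n(Q)$ be irreducible, with $n\ge3$. Suppose $H$ has an element whose order divides $\Phi^*_e(Q)$ and exceeds $2e+1$, where $e>n/2$. Then $H$ contains a classical group of $V$, or preserves an extension field structure, or normalises $\mathrm{GL}_n$ over a proper subfield, or $(n,e)$ is one of $(4,4)$, $(6,6)$, $(7,6)$, $(8,6)$, $(9,6)$.*

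**Theorem 2.3** ([Wa], [Ka, Theorem II]; see also [Eb]). *Let $R\le\mathrm{SL}_n(Q)$ be irreducible and generated by transvections, with $n\ge3$. Then $R$ is $\mathrm{SL}_n$, $\mathrm{SU}_n$ or $\mathrm{Sp}_n$ over a subfield, or $p=2$ and $R$ is one of the following:*

- *$\mathrm O_n^\pm$ over a subfield;*
- *a symmetric group on its fully deleted permutation module;*
- *a monomial group $A{:}S_n$ with $A\ne1$ diagonal;*
- *$3{\cdot}A_6$ with $n=3$, or $3{\cdot}\mathrm{PSU}_4(3).2$ with $n=6$.*

**Lemma 2.4.** *Let $H$ be an irreducible group of semisimilarities containing a transvection $t$ with centre $\langle b\rangle$. If $\langle t^H\rangle$ is reducible, then $H$ transitively permutes the summands of a nontrivial orthogonal decomposition of $V$, and one summand contains $b$.*

*Proof.* The points in the $H$-orbit of $\langle b\rangle$ span $V$. Join two of them if they are not orthogonal. A subspace invariant under $\langle t^H\rangle$ contains or is orthogonal to each of these points. If the graph is connected, such a subspace is therefore $0$ or $V$. Otherwise the spans of the components give the decomposition. ∎

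### 2.4 Counting vectors

**Lemma 2.5.** *Let $A$ be an affine subspace of $V$ and let $c\in\mathbb F_q$. The number of vectors of norm $c$ in $A$ differs from $|A|/q$ by at most $(1-q^{-1})Q^{n/2}$.*

*If $V$ is orthogonal, $q$ is even, and some nonsingular $a$ satisfies $A+\langle a\rangle=A$ and $(a,A)=\{1\}$, then the difference is at most $q^{m-1}$.*

*Proof.* Let $\psi$ be the standard additive character of $\mathbb F_q$. The difference is
$$q^{-1}\sum_{t\ne0}\psi(-tc)\sum_{v\in A}\psi(t\kappa(v)).$$
As $\kappa$ is a nondegenerate quadratic form over $\mathbb F_q$, every Fourier coefficient of $\psi(t\kappa)$ has modulus $|V|^{1/2}$. The indicator function of $A$ is an average of characters with coefficients of modulus 1. So each inner sum has modulus at most $Q^{n/2}$. In the second case, the sum over each coset of $\langle a\rangle$ vanishes unless $t=\kappa(a)$. ∎

**Lemma 2.6.** *Let $X$ be a $j$-space with $n\ge2j+3$, and let $u\notin X$. Let $g$ be uniformly random in the pointwise stabiliser of $X$ in $\Omega$. If $A$ is an affine subspace of codimension $c$ in $u+X^\perp$, then*
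$$\Pr(ug\in A)\le\frac{\min\{Q^{-c}+\eta_j,\ qQ^{-c}\}}{1-\eta_j}.$$

*Proof.* By Witt's lemma, the orbit of $u$ consists of the vectors of norm $\kappa(u)$ in $(u+X^\perp)\setminus X$. The bound on $n$ leaves room to correct the determinant and spinor norm. By Lemma 2.5, the orbit has at least $(1-\eta_j)Q^{n-j}/q$ elements, and at most $\min\{|A|/q+Q^{n/2},|A|\}$ of them lie in $A$. ∎

Here is the form in which we mostly use this. Let $U\supseteq X$ be a nondegenerate $k$-space and let $w\notin X$. Applying the lemma to $wg^{-1}$ and to $ug$ gives
$$\Pr(w\in Ug)\le\frac{qQ^{k-n}}{1-\eta_j},\qquad \Pr\big((w,ug)=0\big)\le\frac{Q^{-1}+\eta_j}{1-\eta_j}.\tag{2.1}$$
If $j=1$ and $U$ is totally singular, the first bound holds with an extra factor $Q$.

## 3. Fixed point ratios

### 3.1 Subspace actions

The next result is a version of [GK, Propositions 3.15 and 3.16] with an error term that is useful in small dimensions.

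**Proposition 3.1.** *Let $T$ be unitary with $n\ge5$ or orthogonal with $n\ge6$ even. Let $H$ be a maximal subgroup stabilising a $k$-space, where $k\le n/2$. Assume $Q\ge4$, or $Q=3$ and $k\le2$. Then*
$$\rho(H)\le\frac{Q^{-k}+2\eta}{1-\eta}+c_k\beta .$$
*Here $c_1=0$, $c_2=5/2$, and $c_k=3/2$ for $k\ge3$. The number $\beta$ is $qQ^{k-n}/(1-\eta_1)$ for a nondegenerate space, and $Q$ times this for a totally singular one.*

*For $k=1$ the bound also holds for $\mathrm{PSU}_4(q)$. If $k=1$, $T$ is orthogonal, $n\ge8$ and $G$ contains no reflection, then $Q^{-1}$ may be replaced by $Q^{-2}$.*

*Proof.* Let $x$ be a nonscalar semisimilarity. Choose $U$ at random from the $\Omega$-orbit, and then choose a random nonzero $v\in U$.

We first bound the probability that $x$ fixes every point of $U$. Suppose $x$ is linear, so that $U$ must lie in an eigenspace. Let $E$ be a largest eigenspace, of dimension $d$, and fix $0\ne w\in E^\perp$. By Lemma 2.6,
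$$\Pr(U\le E)\le\Pr(w\in U^\perp)\le\frac{Q^{-k}+\eta}{1-\eta}.$$
If $V$ is orthogonal and $x$ is not a multiple of a reflection, then $d\le n-2$, so $\Pr(v\in E)\le(Q^{-2}+\eta)/(1-\eta)$.

The other eigenspaces contain at most $Q^{n/2}$ nonzero vectors. This is clear if $d\ge n/2$, and otherwise the number is at most $\frac{n-d}{d}Q^d\le Q^{n/2}$. They therefore contribute at most $\eta/(1-\eta)$.

Suppose instead that $x$ is not linear. Then only $k=1$ is possible. The fixed points of $x$ form independent projective spaces over a proper subfield, so there are at most $(Q^{n/2}-1)/(\sqrt Q-1)$ of them. The probability is at most $(\sqrt Q+1)\eta/(1-\eta)$, which is within each stated bound.

Now suppose that $x$ fixes $U$ and moves a point $\pi$ of $U$. Let $L$ be the number of 2-spaces of $U$ through $\pi$. The space $\langle\pi,\pi x\rangle$ contains at most $\lfloor\sqrt Q\rfloor+1$ fixed points. The other 2-spaces through $\pi$ are moved, so each contains at most one. The proportion of fixed points in $U$ is thus at most $(\lfloor\sqrt Q\rfloor+L)/(QL+1)\le1-1/c_k$.

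So with conditional probability at least $1/c_k$ we have $vx\in U\setminus\langle v\rangle$. By (2.1), this last event has probability at most $\beta$, whatever $v$ is. ∎

We also use two published bounds.

**Theorem 3.2.**

1. [LS, Theorem 1] *Every maximal subgroup satisfies $\rho(H)\le4/(3q)$, unless $T$ is $\mathrm{PSL}_4(2)$, $\mathrm{PSp}_4(3)$ or $\mathrm{PSL}_2(q)$. In the last case $\rho(H)=O(q^{-1/2})$.*
2. *Let $H$ be a subspace subgroup associated with dimension $k\le n/2$. If $T$ is linear and $n\ge3$, then $\rho(H)\le2q^{-k}$* [BG, Theorem 2.7]. *Otherwise $\rho(H)\le q^{-k}+4q^{1-n/4}$ when $n\ge13$ and $k\ge2$* [GK, Propositions 3.15 and 3.16].

### 3.2 Nonsubspace actions

**Theorem 3.3** ([Bu]). *If $H$ is a maximal nonsubspace subgroup and $x$ has prime order, then*
$$\mathrm{fpr}(x,G/H)<|x^G|^{-1/2+1/n+\iota}.$$
*We have $\iota\le1/(n-2)$ for $n\ge13$. For linear, unitary and even-dimensional orthogonal groups, $\iota=0$ except as follows:*

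- *$\iota=1/n$ for type $\mathrm{Sp}_n(q)$;*
- *$\iota=1/(n-2)$ for type $\mathrm{GL}^\pm_{n/2}(q)$ in an orthogonal group;*
- *irreducible $\Omega_7(q)<\mathrm P\Omega_8^+(q)$, and finitely many cases with $q\le3$.*

We never apply the theorem to the subgroups in the last item. In it, $\mathrm{PSU}_4(q)$ always has $n=4$.

The centraliser orders in [BGi, Appendix B] give the following lower bounds for $|x^G|$.

| $T$ | lower bound |
|---|---|
| $\mathrm{PSU}_n(q)$, $n\ne4$; $\mathrm{PSL}_n(q)$, $n\ge6$ | $(q-1)q^{2n-3}$ |
| $\mathrm{PSU}_4(q)$; $\mathrm{PSL}_4(q)$ | $q^5/2$; $q^5/3$ |
| any classical group, $n\ge8$ | $q^{n-1}/3$ |
| $\mathrm P\Omega_n^\pm(q)$, $n\ge8$, $G$ without reflections | $q^{2n-6}$ |

Finally, we need to count classes of maximal subgroups.

**Proposition 3.4.**

1. [Hä, Theorem 1.1] *There are fewer than $2n^{5.2}+n\log_2\log_2q$ classes.*
2. *Let $n\le12$, and suppose $q$ is not prime or $G$ contains a triality. Then there are at most $100+12\,\omega(f)$ nonsubspace classes.*
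3. *Let $T$ be unitary or even-dimensional orthogonal, with $n\ge13$ and $q$ not prime. At most $n^2+n\,\omega(f)$ nonsubspace classes are geometric. In the other classes, every $x\in H$ of prime order has $|x^G|\ge Q^{3n-10}$.*

The counts in (2) and (3) are generous readings of the tables in [BHR] and [KL]. The last assertion follows from the class sizes and [GS, Theorem 7.1]: in these subgroups, every eigenspace of a nonscalar linear element has codimension at least 3. The exceptions in that theorem have $n\le10$ or $q$ prime.

## 4. Averaging over the coset

**Proof of Theorem 2.** By Lemma 2.1(3), it suffices to show that $\Sigma(G)\to0$ as $q\to\infty$, uniformly in $n$.

If $n\le12$, there are $O(\log\log q)$ classes and each contributes $O(q^{-1/2})$.

Let $n\ge13$. There are boundedly many subspace classes for each $k$. By Theorem 3.2 they contribute $O(q^{-1}+nq^{1-n/4})$. By Theorem 3.3 the other classes contribute at most
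$$(2n^{5.2}+n\log_2\log_2q)\,(q^{n-1}/3)^{-0.3}.$$
Both expressions tend to 0 uniformly in $n$. ∎

**Proposition 4.1.** *Let $q$ be nonprime, and suppose $G$ contains no triality. Then $\Sigma(G)<1/2$ for the groups in Table 1.*

**Table 1.** The third column bounds the number of nonsubspace classes, where we need more than Proposition 3.4.

| $T$ | conditions | classes | $\Sigma_1$ | $\Sigma_2$ |
|---|---|---|---|---|
| $\mathrm{PSU}_5(4)$ | | 7 | .21 | .28 |
| $\mathrm{PSU}_6(4)$ | | 7 | .18 | .17 |
| $\mathrm{PSU}_n(4)$ | $n\ge7$ | | .14 | .33 |
| $\mathrm{PSU}_5(q)$ | $q\ge8$ | $12+5\omega(f)$ | .05 | .13 |
| $\mathrm{PSU}_n(q)$ | $n\ge6$, $q\ge8$ | | .05 | .22 |
| $\Omega^+_{10}(4)$ | no reflections | 4 | .475 | .01 |
| $\Omega^+_n(4)$ | $n\ge12$, no reflections | | .39 | .02 |
| $\mathrm P\Omega_8^\pm(q)$ | $q\ge8$, with reflections | $12+\omega(f)$ | .41 | .085 |
| $\mathrm P\Omega_8^\pm(q)$ | $q\ge8$, no reflections | | .17 | .21 |
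| $\mathrm P\Omega_n^\pm(q)$ | $n\ge10$, $q\ge8$ | | .385 | .11 |

*Proof.* Write $\Sigma(G)=\Sigma_1+\Sigma_2$, where $\Sigma_1$ comes from the subspace subgroups.

For $\Sigma_1$ we sum Proposition 3.1 over the following classes. In a unitary group there are at most two for each $k$. In an orthogonal group with $k<m$, there is one totally singular class and there are at most two others. For $q$ even, the number of others is one if $k=1$, and none if $k>1$ is odd.

For $k=m$, a minus type group has at most one class, which is nondegenerate. A plus type group has either the two totally singular classes with $k=m$ or the one with $k=m-1$. It has the latter if $G$ contains a reflection.

For example, in the tightest case $\Omega_{10}^+(4)$, the values $k=1,\dots,5$ contribute at most $.1412$, $.2127$, $.0251$, $.0266$ and $.0653$.

For $\Sigma_2$ we multiply the number of classes by the bound in Theorem 3.3. At most $(n/2,q+1)$ classes have type $\mathrm{Sp}_n(q)$. At most four have type $\mathrm{GL}_m^\pm(q)$, and at most one does when $m$ is odd. For example, $\mathrm{PSU}_5(4)$ gives $7(3\cdot4^7)^{-0.3}<.28$.

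In $\mathrm P\Omega_8^+(q)$ there are at most eight classes of type $\mathrm{GL}_4^\pm(q)$ or irreducible $\Omega_7(q)$. They are maximal only if $G$ has no reflections. Triality maps them to stabilisers of points and 2-spaces, so each contributes at most $.02$ by Proposition 3.1.

The terms $Q^{-k}$ sum to at most a geometric series, and the remaining totals decrease as $n$ and $q$ grow. So it suffices to evaluate each row at its least values of $n$ and $q$. Here one takes both $q=8$ and $q=9$, and also the least $n\ge13$, where Proposition 3.4(3) takes over. ∎

**Proposition 4.2.** *We have $\Sigma(G)<1/2$ in the following cases:*

1. *$G$ contains a triality and $q\ge7$;*
2. *$T=\mathrm{PSU}_4(q)$ with $q\ge16$ nonprime;*
3. *$T=\mathrm{PSU}_3(q)$ with $q\ge8$ nonprime;*
4. *case (3) of Theorem 3.*

*Proof.* (1) There are two parabolic classes, so
$$\Sigma(G)\le\frac8{3q}+(100+12\omega(f))q^{-15/4}<\frac12 .$$

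(2) Apply Theorem 3.2(1) to the three subspace classes and the $(2,q+1)$ classes of type $\mathrm{Sp}_4(q)$. Each other class contributes at most $(q^5/2)^{-1/4}$. There are three such classes if $q=16$, and at most $7+\omega(f)$ in general. The total is at most $.45$.

(3) A nontrivial element fixes at most $q^2+q+1$ points. So the two subspace classes contribute at most
$$\frac4{3q}+\frac{q^2+q+1}{q^2(q^2-q+1)}.$$
For the rest, use $\rho(H)\le|H\cap T|/((q-1)q^3)$, and let $d=(3,q+1)$. There is one class with $|H\cap T|=6(q+1)^2/d$ and one with $|H\cap T|=3(q^2-q+1)/d$. If $q$ is odd, there are $d$ classes of order $q(q^2-1)$. For each odd prime dividing $f$, there are at most $d$ classes of order at most $q^{8/3}$. The total is at most $.47$.

(4) Here $q=27$ or $q\ge125$. By Theorem 3.2(2), the subspace classes contribute at most $4/(q-1)$.

If $n=4$, the two classes of type $\mathrm{Sp}_4(q)$ contribute at most $8/(3q)$. Each other class contributes at most $(q^5/3)^{-1/4}$. There are six of these if $q=27$, and otherwise we use Proposition 3.4(2). The total is at most $.41$.

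If $n\ge6$, Theorem 3.3 and Proposition 3.4(1),(2) bound the nonsubspace contribution by $.1$. ∎

## 5. Explicit elements

In this section $s=s_U\perp s_W$ preserves a decomposition $V=U\perp W$, with $\dim U\le4$ and $s$ irreducible on $W$. If $W\neq0$, then $\Omega$ is transitive on the isometric copies of $U$, with any marked vectors. So choosing such a copy amounts to choosing a conjugate of $s$.

### 5.1 Linear automorphisms

**Proposition 5.1.** *Suppose $q$ is prime or $T=\mathrm{PSU}_4(9)$, and that $T\ne\mathrm{PSU}_4(3)$. Then $u(G)\ge2$ in these cases:*

- *(a) $T=\mathrm{PSU}_n(q)$ and $T<G\le\mathrm{PGU}_n(q)$;*
- *(b) $T=\mathrm P\Omega_n^\varepsilon(q)$ with $q$ odd and $n\ge6$ even, and $T<G\le\mathrm{PGO}_n^\varepsilon(q)$. If $n=6$, we assume that $\varepsilon=-$ and that $G$ is not covered by (a).*

*Proof.* **Step 1: the element.** Write $e=\dim W$.

In (a), let $e\in\{n-1,n\}$ be odd. A Singer cycle $c$ of $\mathrm{GU}(W)$ generates $\mathrm{PGU}_n(q)$ modulo $T$. Take $s=c^{\,j}$, where $j=|\mathrm{PGU}_n(q):G|$.

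In (b), let $W$ have minus type, and let $\mu$ generate $\mathbb F_q^\times$. A minus type $2j$-space $Y$ has a similarity $c_Y$ of order $(q^j+1)(q-1)$, with multiplier $\mu$ and determinant $\mu^j$. The element $d_Y=c_Y^{q-1}$ lies in $\mathrm{SO}(Y)\setminus\Omega(Y)$. Up to conjugacy, the cosets are as follows [KL, §§2.7, 2.8]. When $n=8$, triality reduces (b3) to (b4).

| | coset | $\dim U$ | $s$ |
|---|---|---|---|
| (b1) | contains a reflection | 2 | $r_a\perp d_W$ |
| (b2) | multiplier $\mu$, determinant $-\mu^m$ | 2 | $h\perp c_W$ |
| (b3) | $\varepsilon=+$, $n\ge10$, multiplier $\mu$, determinant $\mu^m$ | 2 | $c_U\perp c_W$ |
| (b4) | $\varepsilon=+$, in $\mathrm{PSO}_n^+(q)$ | 2 | $d_U\perp d_W^2$ |
| (b5) | $\varepsilon=-$, diagonal | 0 | $c_W$ or $c_W^2$ |

Here $r_a$ is the reflection in a vector $a\in U$, and $h$ has multiplier $\mu$ and determinant $-\mu$. In particular $h^2=\mu$, so $s_U$ is irreducible in (b2)–(b4).

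**Step 2: the overgroups.** Let $\Phi$ be $\Phi^*_{2e}(q)$ in (a) and $\Phi^*_e(q)$ in (b). Then $\Phi$ divides both $|s|$ and $\Phi_e^*(Q)$. Let $y\in\langle s\rangle$ have prime order dividing $\Phi$.

We claim that every irreducible $H\in\mathcal M(s)$ preserves an extension field. Subfield subgroups have order prime to $|y|$. So the claim follows from Theorem 2.2, except in two situations.

- In (a), $(n,q)$ may be $(3,5)$, $(4,5)$, $(6,2)$ or $(9,2)$. Then $s$ has order $21$, $126$, $33$ or $171$, and the claim is immediate from [BHR].
- In (b), we may have $(n,e)=(8,6)$. Then $q^3+1\ge28$ divides the order of $s$ in $G$. The irreducible subgroups $\Omega_7(q)$ are not normalised by the cosets (b1), (b2), (b4). By [Kl, BHR], the only candidates besides type $\mathrm{GU}_4(q)$ have socle $\mathrm{PSU}_3(q)$, or are small groups that arise when $|y|=7$. In the former, an element of order divisible by $|y|$ has order dividing $q^2-q+1$. In the latter, it has order at most 21.

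Let $K\subseteq\mathrm{End}(V)$ be a field of prime degree over $F$ that $s$ normalises. Then $y$ centralises $K$. So $K$ preserves $U$ and $W$, and acts on $W$ as a subfield of $F[y|_W]$. Since $s_W$ lies in that field, $s$ centralises $K$.

If $U=0$, there is one such $K$ for each prime dividing $n$. Otherwise $\dim U=2$ and $K|_U=F[s_U]$. This leaves at most two choices, and none in (b1).

**Step 3: the bounds.** In (a) with $n$ even, $\mathcal M(s)$ is just the stabiliser of $U$. It has $\rho<1/2$ by Theorem 3.2(1), or by Proposition 3.1 if $q=2$.

In (a) with $n$ odd, and in (b5), there are at most $\omega(n)$ overgroups. Their contributions sum to less than $1/2$ by Theorem 3.3, or by Theorem 3.2(1) if $n=3$.

In (b2)–(b4), $G$ has no reflections and $|\mathcal M(s)|\le3$. If $n\ge8$, the stabiliser of $U$ contributes at most $.21$, and each other overgroup at most $3^{-25/12}<.11$. If $n=6$, all three are nonsubspace subgroups of the unitary group, and each contributes at most $(5^5/2)^{-1/4}<.16$.

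In (b1), write $U=\langle a\rangle\perp\langle b\rangle$. The overgroups of $s$ are the stabilisers of $\langle a\rangle$, $\langle b\rangle$ and $U$. Given nontrivial $x_1,x_2\in G$, Theorem 3.2(1) lets us choose $a$ so that neither $x_i$ fixes $\langle a\rangle$. By Lemma 2.5, there are then at least $q^{n-2}-(q-1)q^{m-1}$ choices of $b\in a^\perp$.

The $\pm1$-eigenspaces of $x_i$ meet $a^\perp$ in proper subspaces, one of which has dimension at most $m-1$. Also, $x_i$ fixes $U$ only if $b\in\langle a,ax_i\rangle$. So each $x_i$ excludes at most $q^{n-3}+q^m+2$ choices. A choice survives, because
$$q^{n-2}-(q-1)q^{m-1}>2(q^{n-3}+q^m+2)$$
for $q\ge3$, $n\ge8$ and for $q\ge5$, $n=6$. ∎

### 5.2 Reflections in even characteristic

**Proposition 5.2.** *Let $q$ be even and $n\ge6$, with $(n,q)\ne(6,2)$. If $G=\mathrm O_n^\varepsilon(q)$, or $G=\Omega_n^-(4).4$, then $u(G)\ge2$. For $n=6$ we assume $\varepsilon=-$.*

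*Proof.* Let $\dim U=2$. In the first case take $s=r_a\perp g$, where $W$ has minus type and $g$ has order $q^{m-1}+1$.

In the second case let $U=\mathbb F_{16}$ be the minus type plane, with $s_U:v\mapsto v^2$. Let $W=W_0\otimes\mathbb F_4$, where $W_0$ has minus type over $\mathbb F_2$. Take $s_W=g\varphi$, where $g\in\Omega(W_0)$ has order $2^{m-1}+1$.

In both cases a power of $s$ is a reflection $r_a$. The proper nonzero $s$-invariant subspaces are $\langle a\rangle$, $U$ and their perpendicular spaces.

Given nontrivial $x_1,x_2$, we claim that $a$ and $U$ can be chosen so that
$$w_i:=ax_i\notin U\cup U^\perp\qquad(i=1,2).$$
First choose $a$ so that neither $x_i$ fixes $\langle a\rangle$. For $q\ge4$, use Theorem 3.2(1). For $q=2$, the fixed spaces of the $x_i$ lie in hyperplanes. The vectors outside both hyperplanes form an affine space of size at least $2^{n-2}$, which contains a nonsingular vector by Lemma 2.5.

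Now $U=\langle a,u\rangle$, where $u$ has prescribed norm and lies in $A=\{u:(a,u)=1\}$. If $(w_i,a)=0$, the bad vectors $u$ form the hyperplane $(w_i,u)=0$ of $A$. Otherwise they form one coset of $\langle a\rangle$.

For $q\ge4$, the second part of Lemma 2.5 leaves at least
$$q^{n-2}-q^{m-1}-2(q^{n-3}+q^{m-1})>0$$
choices.

Let $q=2$. If both $w_i$ are orthogonal to $a$, then $w_1+w_2\ne a$, by comparing norms. So the bad hyperplanes are not complementary, and they miss an affine space of size at least $2^{n-3}$. This space contains at least $2^{n-4}-2^{m-1}\ge8$ vectors of the right norm, and the bad cosets remove at most four. The claim follows.

Let $H=\langle x_i,s\rangle$. By the claim, $H$ is irreducible. So is $R=\langle r_a^H\rangle$, since the summand containing $a$ in Lemma 2.4 could only be $U$. By Theorem 2.3, either $R$ contains $T$, or $R$ is an orthogonal group over a proper subfield or a symmetric group. We exclude the last two possibilities.

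- For $G=\Omega_n^-(4).4$, the form would be defined over $\mathbb F_2$. It would then have plus type over $\mathbb F_4$.
- For $G=\mathrm O^\varepsilon_n(q)$ with $q>2$, a primitive prime divisor of $2^{f(n-2)}-1$ divides $|g|$. It does not divide the order of the normaliser of $R$.
- For $q=2$, the element $g$ would be a permutation with a cycle of length at least $2^{m-1}+1$. It would have at least $2^{m-1}>n-2$ nontrivial eigenvalues.

Hence $H=G$. ∎

### 5.3 Graph automorphisms of unitary groups

**Proposition 5.3.** *Let $T=\mathrm{PSU}_n(q)$ with $q$ prime, $n\ne4$ and $(n,q)\ne(6,2)$. If $G\not\le\mathrm{PGU}_n(q)$, then $u(G)\ge2$.*

*Proof.* **Step 1: the element.** The coset $T\theta$ consists of *antiunitary* maps, that is, semilinear maps with $(vs,ws)=(v,w)^q$. Two such maps give conjugate groups if $n$ is odd, or if the determinant of their quotient is a square in the group of order $q+1$. In dimension $2k$ there is an antiunitary $\gamma$ with $\gamma^2=-1$, whose centraliser in the unitary group is $\mathrm{Sp}_{2k}(q)$.

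We define $s_U$ first.

- For $q$ odd, take $t\gamma$ on a 2-space, where $t\in\mathrm{Sp}_2(q)$ is a transvection with centre $\langle b\rangle$. Let $u$ be a second basis vector of this space. If $n$ is odd, add an orthogonal point $\langle a\rangle$.
- For $q=2$, take an antiunitary map of order 8 on a 3-space. Its square is regular unipotent. Let $\langle b\rangle$ be its fixed point, and write $\mathrm{im}(s_U^2-1)=\langle b,u\rangle$. If $n$ is even, add an orthogonal point $\langle a\rangle$.

Now $\dim W=2k$ is even. We define $s_W$ as follows.

- For $q=2$, let $s_W=g\gamma$, where $g\in\mathrm{Sp}_{2k}(2)$ has order $2^k+1$.
- For $q$ odd and $k\ge2$, let $g\in\mathrm{Sp}_{2k}(q)$ have prime order dividing $\Phi^*_{2k}(q)$. Its centraliser $S$ in $\mathrm{GU}(W)$ is a maximal torus. Let $s_W=gc\gamma$, where $c\in S$ is a 2-element whose determinant puts $s$ in the required coset.
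- For $q$ odd and $k=1$, let $s_W:(\alpha_1,\alpha_2)\mapsto(\zeta\alpha_2^q,\alpha_1^q)$ in an orthonormal basis, where $\zeta$ has order $q+1$.

If $W\ne0$, then $s_W^2$ is semisimple with two nonisomorphic irreducible constituents, which $s_W$ interchanges. So $s_W$ is irreducible.

A power of $s$ is a transvection with centre $\langle b\rangle$. Every nonzero invariant subspace of $U$ contains a point fixed by $s$. The fixed points are $\langle b\rangle$, also $\langle a\rangle$ when it is present, and also $\langle a+b\rangle$ when $q=2$ and $n$ is even. Here $a$ and $b$ are suitably scaled.

**Step 2: a criterion for generation.** Let $n\ge5$. Let $H=\langle x,s\rangle$, and let $R$ be the normal closure in $H$ of the transvection. Consider these conditions.

- (i) $\pi x\not\subseteq U$ for each point $\pi$ fixed by $s$.
- (ii) $(bx,u)\ne0$.

If $H$ fixes a proper nonzero subspace, then that subspace or its perpendicular space lies in $U$. So (i) implies that $H$ is irreducible.

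Suppose also that $R$ is reducible. The summand $B$ containing $b$ in Lemma 2.4 is nondegenerate and $s$-invariant. It follows that $\langle b,u\rangle\le B\le U$. But $bx$ lies in $B$ or $B^\perp$, so (i) or (ii) fails. Condition (ii) is not needed if $n$ is prime. Nor is it needed if $(n,q)=(6,3)$, because $g$ has order 5 and $5\nmid|\mathrm{GU}_2(3)\wr S_3|$.

When $R$ is irreducible, we apply Theorem 2.3. If $q=2$, the unipotent part of $s^2$ has one Jordan block of size 3, and all its other blocks have size 1. Such an element is neither symplectic nor monomial, so $R=\mathrm{SU}_n(2)$. If $q$ is odd, then $R=\mathrm{SU}_n(q)$, or $n$ is even and $R=\mathrm{Sp}_n(q)$.

In the latter case, $s$ lies in at most two subgroups of type $\mathrm{Sp}_n(q)$. To see this, note that each is the centraliser of an antiunitary involution $\tau$ that commutes with $s$. The centraliser $A$ of $tg$ in $\mathrm{PGU}_n(q)$ is the abelian group $P\times S$, where $|P|=q$. Both $s$ and $\tau$ lie in $A\gamma$. So any two such involutions commute, and differ by an element of $C_A(\gamma)=P\times C_{q^k+1}$. This group has just one involution.

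**Step 3: $q$ odd and $n\ge5$.** Let $\epsilon=(Q^{-1}+2\eta)/(1-\eta)$, and take a random conjugate of $s$. By Proposition 3.1 and (2.1), condition (i) fails at a given point with probability at most
$$\epsilon+\frac{qQ^{\dim U-n}}{1-\eta_1}.$$
Given that (i) holds at $\langle b\rangle$, the vector $bx$ is not in $\langle b\rangle$. So (ii) adds at most $(Q^{-1}+\eta_1)/(1-\eta_1)$. For $n$ even, the symplectic overgroups add at most $2((q-1)q^{2n-3})^{-1/2+2/n}$.

The total is at most $.47$ for $(n,q)=(6,3)$, and at most $.36$ otherwise.

**Step 4: $q=2$.** Given nontrivial $x_1,x_2$, we arrange that both satisfy the criterion. As $\epsilon\le2/5$, we can choose $b$ so that neither fixes $\langle b\rangle$.

Let $n$ be odd, and randomise $s$ while fixing $b$. By (2.1), each $x_i$ fails with probability at most $1/6$ if $n\le7$, and at most $.28$ if $n\ge9$.

Let $n\ge8$ be even. Choose $\Lambda=\langle a,b\rangle$ so that it contains neither $bx_i$; this is possible by the count in Lemma 2.6. Each $x_i$ maps at most one point of $\Lambda$ into $\Lambda$. The stabiliser of $\Lambda$ is 2-transitive on its four nonsingular points. So we can arrange that neither $x_i$ maps $a$ or $a+b$ into $\Lambda$.

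Now randomise $s$ while fixing $a$ and $b$. By (2.1) with $j=2$, the probability of any failure is at most
$$6\cdot\tfrac1{112}+2\cdot\tfrac37<1 .$$

**Step 5: $n=3$.** Here $q$ is odd and $U=V$. By Lemma 2.4 and Theorem 2.3, a proper subgroup containing $s$ fixes $\langle a\rangle$ or $\langle b\rangle$.

Each $x_i$ fixes at most $q^2+q+1$ points, and there are $q^3+1$ singular points. So choose $\langle b\rangle$ fixed by neither. Then neither fixes $b^\perp$, so each fixes at most one of its $q^2$ nonsingular points. Choose $\langle a\rangle$ among the others. ∎

## 6. Small groups

**Proposition 6.1.** *Let $T=\mathrm P\Omega_8^+(q)$. Then $u(G)\ge2$ if $G$ contains a triality and $q\le5$, or if $q=4$ and $G\neq T$ contains no reflection.*

*Proof.* In each case we take $s=g\theta$, where $g\in C_T(\theta)$ has order prime to $|\theta|$.

*Triality.* We may assume $C_T(\theta)=G_2(q_0)$, where $q_0=q$ or $(q,q_0)=(4,2)$. Let $g$ have order $7,13,7,31$ for $q=2,3,4,5$. Then $|C_T(s)|=q_0^2+q_0+1$.

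By [Kl], the maximal subgroups of order divisible by $|g|$ have type $G_2(q)$, or type $\mathrm{GL}_1(q)\times\mathrm{GL}_3(q)$ with $q>2$. When $q=4$ there are also the types $\Omega_8^+(2)$ and $\mathrm{PGL}_3(4)$. Each has $\rho\le q^{-15/4}$.

By Lemma 2.1(2), $|\mathcal M(s)|$ is at most $26,84,62$ for $q=3,4,5$. For $q=2$ we have $C_G(s)=\langle s\rangle$, so $\mathcal M(s)=\{C_G(\theta)\}$. In each case the sum is below $.47$.

*The case $q=4$ and $C_T(\theta)=\Omega_8^-(2)$.* Let $|g|=17$, so that $s$ is irreducible and $|C_T(s)|=17$. Its overgroups have type $\mathrm O_4^-(4)\wr S_2$ or $\mathrm O_8^-(2)$. They contribute at most $34\cdot4^{-15/4}<.2$.

*The case $q=4$ and $C_T(\theta)=\Omega_8^+(2)$.* Let $g\in\Omega_6^-(2)$ have order 9. A maximal subgroup with an element of order 9 is either reducible, up to triality, or the centraliser of a field or graph-field involution.

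The reducible overgroups of $s$ are the stabilisers of three nonsingular points and of the 2-space they span. Each of the two triality images of $g$ acts on $\mathbb F_2^8$ with irreducible summands of dimensions 2 and 6. So each gives one further 2-space stabiliser.

The centraliser of $g$ in $\mathrm{Aut}(\Omega_8^+(2))$ is $C_9\times S_3$. So $s$ commutes with exactly four field or graph-field involutions.

The 2-space stabilisers are triality images of subgroups of type $\mathrm{GL}_4(4)$. Proposition 3.1 and Theorem 3.3 now give
$$P(x,s)\le3\cdot\tfrac{6}{63}+3\cdot4^{-25/12}+4\cdot4^{-15/4}<.48.\qquad∎$$

**Proposition 6.2.** *We have $u(G)\ge2$ if $G\neq T$ has socle $\mathrm{PSU}_3(4)$ or $\mathrm{PSU}_4(3)$. The same holds if $G$ is $\mathrm{PSU}_6(2).2$, $\mathrm{PSU}_4(8).3$, $\mathrm{PSU}_4(8).6$, or either group $\mathrm{PSU}_4(9).4$ with cyclic outer quotient.*

*Proof.* We use the notation of [At] for extensions.

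**Socle $\mathrm{PSU}_3(4)$.** Let $\theta$ be a field automorphism. Take $s=g\theta$, where $g$ is unitriangular and its superdiagonal entry has nonzero trace to the fixed field of $\theta$. A power of $s$ is regular unipotent, of order 4. Its Borel subgroup gives the only overgroup, and $\rho\le1/3$.

**$\mathrm{PSU}_6(2).2$.** Take $s=g\gamma$, where $g\in\mathrm{Sp}_6(2)$ has order 15. Then $C_G(s)=\langle s\rangle$. By [At], the overgroups are the stabiliser of a nondegenerate 2-space and $C_G(\gamma)$. They contribute at most $.152+693^{-1/6}<.49$, since the smallest nontrivial class has size 693.

**$\mathrm{PSU}_4(3).4$.** An element of order 28 lies only in the stabiliser of a nonsingular point, which has $\rho\le4/9$.

**$\mathrm{PSU}_4(3).2_1$.** Let $z$ be one of the 540 unitary reflections of order 2, and let $s$ have order 14 with $s^7=z$. By [At], the overgroups are $H_0=C_G(z)=\mathrm{SU}_3(3)\times2$ and two subgroups $H_1,H_2\cong\mathrm{PSL}_3(4){:}2_2$. Nontrivial elements of $T$ have fixed point ratio at most $1/9$ in each of the three actions.

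The outer involutions in these subgroups are all conjugate to $z$. There are 64 in $H_0$ and 120 in each of $H_1,H_2$. For $j=1,2$, the subgroup $C_{H_j}(z)=\mathrm{PSL}_3(2)\times2$ of $H_0$ contains 22 of them. So $P(z,s)\le(64+2\cdot98)/540<1/2$.

**$\mathrm{PSU}_4(3).2_2$.** View $T$ as $\mathrm P\Omega_6^-(3)$, so that $G$ contains the reflection $r_a$. Let $s=r_ag$, where $g\in\Omega(a^\perp)$ is regular unipotent, of order 9.

By [At], the proper subgroups of $T$ containing $g$ are reducible. As $g$ has a Jordan block of size 5, Clifford's theorem shows that proper overgroups of $s$ are reducible too. So they fix $\langle a\rangle$, or the singular point $\langle b\rangle$ fixed by $g$, or the totally singular 2-space $L\supset\langle b\rangle$ fixed by $g$.

Given $x_1,x_2$, choose $\langle a\rangle$ fixed by neither. Each $x_i$ then fixes at most 17 of the 40 singular points of $a^\perp$, so choose $\langle b\rangle$ fixed by neither. Finally, choose $L$ from the four possibilities so that it is not $\langle b,bx_i\rangle$ for $i=1,2$.

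**$\mathrm{PSU}_4(3).2_3$.** Construct $s$ as in Proposition 5.3, with $k=1$. The determinant of $s\gamma^{-1}$ has order 4, so $s$ lies in the required coset. This coset interchanges the two classes of subgroups $\mathrm{Sp}_4(3)$.

By Lemma 2.4 and Theorem 2.3, the overgroups are the stabilisers of $\langle b\rangle$ and of $\{U,W\}$. They contribute at most $5/26+(3^5/2)^{-1/4}<1/2$.

**Socle $\mathrm{PSU}_4(8)$.** View $T$ as $\Omega_6^-(8)$, with field automorphism $\varphi$ of order 3. Let $g\in\Omega_6^-(2)$ have order 5 and fixed 2-space $U$. Let $r$ be the reflection of $\mathrm O_6^-(2)$ in a vector of $U$. Take $s=g\varphi$ or $s=gr\varphi$.

By [BHR], an overgroup fixes a point or a 2-space, or centralises a field automorphism of order 3. As $g$ is self-centralising in $\Omega_6^-(2)$, the only overgroup of the last kind is $C_G(\varphi)$. This subgroup and the stabiliser of $U$ each contribute at most $(8^5/2)^{-1/4}<.09$.

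If $s=gr\varphi$, then $s$ fixes one point, which adds at most $1/6$.

If $s=g\varphi$, then $s$ fixes two singular points and one nonsingular point. Here $G$ has no reflections, so a nontrivial element fixes at most $585+9$ points. These three overgroups add at most $2\cdot594/4617+594/32832<.28$.

**Socle $\mathrm{PSU}_4(9)$.** View $T$ as $\mathrm P\Omega_6^-(9)$. Write $V=U\perp W_1\perp W_2$, where each summand is the minus type plane $\mathbb F_{81}$. Let $\zeta\in\mathbb F_{81}$ have order 5, and let $c\in\mathbb F_{81}^\times$ be a 2-element. Take $s=ys_0$, where $y=(1,\zeta^3,\zeta)$ and
$$s_0:(v_1,v_2,v_3)\mapsto(cv_1^3,\,cv_3^3,\,cv_2^{27}).$$
Then $s_0$ is a 2-element commuting with $y$. The two groups $G$ arise according as $c$ is a square or not.

The element $y$ has four distinct nontrivial eigenvalues, so it lies in no subgroup of type $\mathrm O_3(81)$. By [BHR], the overgroups of $s$ are among the following.

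- The stabiliser of $U$ and the stabiliser of $\{U,W_1,W_2\}$. Each contributes at most $(9^5/2)^{-1/4}<.077$.
- At most four subgroups of type $\mathrm{GU}_3(9)$, since the field structure is determined by a sign on each plane, up to an overall sign. These stabilise points of the unitary module, so each contributes at most $11/728$.
- If $c$ is a square, the stabilisers of the two points of $U$ fixed by $s$. Each contributes at most $11/80$.
- If $c$ is not a square, at most two subgroups of type $\mathrm O_3(9)\wr S_2$, one for each point of $U$ that $s$ maps to its perpendicular point. Each contributes at most $.077$.

The total is below $.49$. ∎

**Proof of Theorems 3 and 1.** Case (3) of Theorem 3 is Proposition 4.2(4). The following table shows that the other groups have all been treated. It uses Lemma 2.1(3) for the entries from Section 4.

| $T$ | $q$ prime | $q$ not prime |
|---|---|---|
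| $\mathrm{PSU}_3(q)$ | 5.1, 5.3 | 4.2; 6.2 for $q=4$ |
| $\mathrm{PSU}_4(q)$ | 5.1; 6.2 for $q=3$ | 4.2; 5.1, 5.2, 6.2 for $q\le9$ |
| $\mathrm{PSU}_n(q)$, $n\ge5$ | 5.1, 5.3; 6.2 for $\mathrm{PSU}_6(2).2$ | 4.1 |
| $\mathrm P\Omega_n^\pm(q)$, no triality | 5.1; 5.2 for $q=2$ | 4.1; 5.2, 6.1 for the other groups with $q=4$ |
| $\mathrm P\Omega_8^+(q)$, triality | 4.2; 6.1 for $q\le5$ | 4.2; 6.1 for $q=4$ |

This proves Theorem 3. Together with [BGK, BG, H17], it proves Theorem 1. ∎

## References

- [At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
- [BG] T. C. Burness and S. Guest, On the uniform spread of almost simple linear groups, *Nagoya Math. J.* 209 (2013), 35–109.
- [BGH] T. C. Burness, R. M. Guralnick and S. Harper, The spread of a finite group, *Ann. of Math.* 193 (2021), 619–687.
- [BGi] T. C. Burness and M. Giudici, *Classical Groups, Derangements and Primes*, Cambridge University Press, 2016.
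- [BGK] T. Breuer, R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, II, *J. Algebra* 320 (2008), 443–494.
- [BHR] J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.
- [Bu] T. C. Burness, Fixed point ratios in actions of finite classical groups, I–IV, *J. Algebra* 309 (2007), 69–138, and 314 (2007), 693–788.
- [Eb] S. Eberhard, Diameter of classical groups generated by transvections, arXiv:2308.07086.
- [FGG] J. Fulman, D. Garzoni and R. M. Guralnick, Probabilistic generation of finite almost simple groups, arXiv:2403.17291.
- [GK] R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, *J. Algebra* 234 (2000), 743–792.
- [GM] R. M. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, *J. Amer. Math. Soc.* 25 (2012), 77–121.
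- [GS] R. M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, *J. Algebra* 268 (2003), 519–571.
- [H17] S. Harper, On the uniform spread of almost simple symplectic and orthogonal groups, *J. Algebra* 490 (2017), 330–371.
- [H21] S. Harper, *The Spread of Almost Simple Classical Groups*, Lecture Notes in Math. 2286, Springer, 2021; arXiv:2004.11060.
- [H21b] S. Harper, Shintani descent, simple groups and spread, arXiv:2008.02558.
- [Hä] J. Häsä, Growth of cross-characteristic representation dimensions of finite quasisimple groups of Lie type, *J. Algebra* 407 (2014), 275–306.
- [Ka] W. M. Kantor, Subgroups of classical groups generated by long root elements, *Trans. Amer. Math. Soc.* 248 (1979), 347–379.
- [Kl] P. B. Kleidman, The maximal subgroups of the finite 8-dimensional orthogonal groups $\mathrm P\Omega_8^+(q)$ and of their automorphism groups, *J. Algebra* 110 (1987), 173–242.
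- [KL] P. B. Kleidman and M. W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.
- [LS] M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, *Proc. London Math. Soc.* 63 (1991), 266–314.
- [St] R. Steinberg, Generators for simple groups, *Canad. J. Math.* 14 (1962), 277–283.
- [Wa] A. Wagner, Groups generated by elations, *Abh. Math. Sem. Univ. Hamburg* 41 (1974), 190–205.
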